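# The monodromy of Legendrian DGA representations is an Euler product of colored ruling polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry and Rutherford showed that the ruling polynomial of a Legendrian link counts the augmentations of its Chekanov–Eliashberg algebra over $\mathbb F_q$. We count the representations of arbitrary rank with arbitrary prescribed monodromy, for every link, grading and finite field. Each Fourier coefficient of this count is a product of colored ruling polynomials, indexed by cuspidal representations of the groups $GL_d(\mathbb F_q)$. For even gradings we deduce a plethystic formula for split semisimple monodromy and an integrality theorem for colored ruling polynomials.

## 1. Introduction

Let $L=L_1\cup\dots\cup L_c\subset\mathbb R^3$ be an oriented Legendrian link with a $\mathbb Z/m$-valued Maslov potential $\mu$, where $m\ge0$. If $m$ is even (including $m=0$), we take $\mu$ to be even on rightward strands. Write $G_n=GL_n(\mathbb F_q)$ and $z=v-v^{-1}$. The ruling polynomial $R^m_L(z)$ is the sum of $z^{\#\text{switches}-\#\text{right cusps}}$ over the $m$-graded normal rulings of $L$.

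### 1.1. Previous results

Henry and Rutherford [HR] proved that the number of $m$-graded augmentations to $\mathbb F_q$ is $(q-1)^cR^m_L(q^{1/2}-q^{-1/2})$, up to a power of $q^{1/2}$. The strongest extensions I know are these.

* Leverson and Rutherford [LR, Theorem B] identify the total number of $n$-dimensional representations with the ruling polynomial colored by the partition $(n)$, for $m\neq1$. Murray and Rutherford [MR] treat $m=1$. These results assume rotation number zero for even $m$, and characteristic $2$ for odd $m$.
* [LR, Theorem A] counts the representations whose monodromy $t$ lies in a given Bruhat cell. It also allows differential graded vector spaces, which we do not consider.
* Leverson [Le] shows that every augmentation of a knot has $t=-1$ when $m$ is even.
* The papers [NRSS, Mu, GH] express the total counts as cardinalities of categories.

The number of representations with $t\mapsto g$ is a class function of $g\in G_n$. The total count is its Fourier coefficient at the trivial character. The Bruhat counts give its coefficients at the unipotent characters, one for each partition of $n$. But $G_n$ has roughly $q^n$ irreducible characters. We compute all the coefficients, and hence the function itself.

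### 1.2. Definitions

Choose a plat front $\Gamma$ for $L$, with $2M$ strands and $N$ crossings. The vertical *slices* before, between and after the crossings are numbered $0,\dots,N$ from the left. In each slice, *positions* are numbered $1,\dots,2M$ from the top. A crossing is *graded* if its two strands have equal $\mu$.

We use the fully noncommutative DGA over $\mathbb Z$ of the resolution of $\Gamma$, with the signs of [HR, LR]. A *representation* $\varphi$ of rank $\mathbf n=(n_1,\dots,n_c)$ assigns

* to the base point generator $t_i$ an element of $G_{n_i}$;
* to a chord with upper end on $L_i$ and lower end on $L_j$ an $n_i\times n_j$ matrix over $\mathbb F_q$, which is zero unless the chord has degree $0$ mod $m$.

We require $\varphi\circ\partial=0$. Components of rank $0$ are deleted.

Each strand has the rank of its component. Put $\epsilon=1$ if $m=1$, and $\epsilon=0$ otherwise. Define
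$$X=\sum_{\text{graded crossings}}nn',\qquad Q=\sum_{\text{right cusps}}n^2,\qquad A_j=\sum_{\substack{p<p',\ \mu_p=\mu_{p'}\\ p\text{ even},\ p'\text{ odd}}}n_pn_{p'},$$
where $n,n'$ are the ranks of the strands involved, and $A_j$ is computed in slice $j\in\{0,N\}$. Set
$$e=X+A_N-A_0+(2\epsilon-1)Q .$$
For class functions $f_i$ on $G_{n_i}$, put
$$Z_\Gamma(f_1,\dots,f_c)=\frac{q^{-e/2}}{\prod_i|G_{n_i}|}\sum_\varphi\prod_if_i(\varphi(t_i)).$$

**Colored ruling polynomials.** For $w\in\prod_iS_{k_i}$, the satellite $S(\Gamma,w)$ consists of $k_i$ vertically shifted copies of each $L_i$, with the positive permutation braid of $w_i$ inserted along a rightward strand. It is again a plat front. A *bundled slice* is one lying outside the neighborhoods of the cusps and crossings of $\Gamma$ and of the inserted braids.

Following [NR], a ruling is *reduced* if it never pairs two parallel copies of one strand in a bundled slice. This is automatic for $m\ne1$. Let $\widetilde R_{S(\Gamma,w)}(z)$ count the reduced $m$-graded rulings.

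Let $\Lambda$ be the ring of symmetric functions. For a $c$-tuple of partitions $\alpha$, with Young subgroup $S_\alpha\subset\prod_iS_{|\alpha_i|}$, put
$$R(h_{\alpha_1},\dots,h_{\alpha_c})=\frac{\sum_{w\in S_\alpha}v^{\ell(w)}\widetilde R_{S(\Gamma,w)}(z)}{\sum_{w\in S_\alpha}v^{2\ell(w)}}. \tag{1}$$
The empty link has value $1$. Extend $R$ multilinearly and set $R_\lambda(v)=R(s_{\lambda_1},\dots,s_{\lambda_c})$. For one-row partitions this is the definition in [LR, MR].

For odd $m$ we also need $R^{\rm or}_{\lambda,\eta}(v)$, where $\lambda,\eta$ are $c$-tuples of partitions. It is defined in the same way from satellites with $|\alpha_i|+|\beta_i|$ strands and $w\in S_\alpha\times S_\beta$. We reverse the orientation of the $\beta$-strands, and count only the reduced $m$-graded rulings whose switches join strands with the same horizontal direction.

**Characters.** For an irreducible cuspidal representation $\sigma$ of $G_d$, write $d_\sigma=d$. Let $\omega_\sigma$ be its central character and $\sigma^\vee$ its dual, and put
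$$v_\sigma=\omega_\sigma(-1)\,q^{d/2},\qquad z_\sigma=v_\sigma-v_\sigma^{-1}.$$
The irreducible characters $\chi_{\boldsymbol\lambda}$ of $G_n$ are indexed by partition-valued functions $\sigma\mapsto\boldsymbol\lambda(\sigma)$ with $\sum_\sigma d_\sigma|\boldsymbol\lambda(\sigma)|=n$. Section 4 fixes the labeling. The trivial character has $\boldsymbol\lambda(\mathbf 1)=(n)$.

### 1.3. New results

**Theorem A.** *Let $\chi_{\boldsymbol\lambda_i}$ be irreducible characters of $G_{n_i}$, and put $\lambda(\sigma)=(\boldsymbol\lambda_1(\sigma),\dots,\boldsymbol\lambda_c(\sigma))$. For every $L$, $m$ and $q$,*
$$Z_\Gamma(\chi_{\boldsymbol\lambda_1},\dots,\chi_{\boldsymbol\lambda_c})=\begin{cases}\displaystyle\prod_\sigma R_{\lambda(\sigma)}(v_\sigma),& m\text{ even},\\[3ex] \displaystyle\prod_{\sigma=\sigma^\vee}R_{\lambda(\sigma)}(v_\sigma)\prod_{\substack{\{\sigma,\sigma^\vee\}\\ \sigma\neq\sigma^\vee}}R^{\rm or}_{\lambda(\sigma),\lambda(\sigma^\vee)}(v_\sigma),& m\text{ odd}.\end{cases}$$
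*By Fourier inversion, for any $g_i\in G_{n_i}$ the number of representations with $\varphi(t_i)=g_i$ for all $i$ is*
$$q^{e/2}\sum_{\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_c}Z_\Gamma(\chi_{\boldsymbol\lambda_1},\dots,\chi_{\boldsymbol\lambda_c})\prod_i\overline{\chi_{\boldsymbol\lambda_i}(g_i)} .$$

The trivial characters in rank one give the count of [HR]. In rank $n$ they give the total counts of [LR, MR], now with no hypothesis on the characteristic or the rotation numbers.

**Corollary B.** *The functional $Z_\Gamma$ is a Legendrian isotopy invariant of $(L,\mu)$. For $m=2$ it is determined by the colored HOMFLY-PT polynomials of $L$ in the contact framing. In particular, the whole distribution of monodromies of $2$-graded representations depends only on the underlying framed oriented link.*

Now let $m$ be even, and take variables $x_{ij}$ with $1\le i\le c$ and $1\le j\le r$. Let $x_i/z$ denote the alphabet $\{x_{ij}v^{-1},x_{ij}v^{-3},\dots\}_{j}$, so that $p_k(x_i/z)=\sum_jx_{ij}^k/(v^k-v^{-k})$. Put $\operatorname{Exp}f=\exp\sum_{k\geq1}f(v^k,x^k)/k$. For nonzero $\nu\in\mathbb N^{c\times r}$, define $\widehat R_\nu\in\mathbb Q(v)$ by
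$$\Omega(v;x):=\sum_\lambda R_\lambda(v)\prod_is_{\lambda_i'}(x_i/z)=\operatorname{Exp}\Big(z^{-2}\sum_{\nu\ne0}\widehat R_\nu\,x^\nu\Big),$$
where $\lambda_i'$ is the transposed partition.

Choose $\zeta_{ij}\in\mathbb F_q^\times$ with $\zeta_{i1},\dots,\zeta_{ir}$ distinct for each $i$. Let $\operatorname{Rep}(\zeta,\nu)$ be the set of representations of rank $n_i=\sum_j\nu_{ij}$ in which $-\varphi(t_i)$ is diagonalizable and has eigenvalue $\zeta_{ij}$ with multiplicity $\nu_{ij}$. Write $\zeta^\nu=\prod\zeta_{ij}^{\nu_{ij}}$. Call $\zeta$ *generic for $\nu$* if $\zeta^\nu=1$ and $\zeta^\gamma\ne1$ for all $0\le\gamma\le\nu$ other than $0$ and $\nu$.

**Theorem C.** *Let $m$ be even.*

1. *For every $\zeta$,*
$$\sum_\nu q^{(\nu\cdot\nu-e)/2}\,\frac{|\operatorname{Rep}(\zeta,\nu)|}{\prod_i|G_{n_i}|}\,x^\nu=\operatorname{Exp}\Big(\frac vz\sum_{\nu\neq0,\ \zeta^\nu=1}\widehat R_\nu\,x^\nu\Big)\Big|_{v=\sqrt q}.$$
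2. *If $\zeta$ is generic for $\nu$, every element of $\operatorname{Rep}(\zeta,\nu)$ is absolutely irreducible. The number of isomorphism classes is $q^{1+(e-\nu\cdot\nu)/2}\,\widehat R_\nu|_{v=\sqrt q}$.*
3. *For every $\nu$, we have $\widehat R_\nu\in\mathbb Z[z^2]$.*

For a knot, $\widehat R_1=zR^m_L(z)$. Part 3 has the form of LMOV integrality [LMV]. For HOMFLY-PT polynomials that is the subject of [LP], so I claim no novelty for part 3 when $m=2$.

**Sources of ideas.** The use of flagged complexes follows [Ba, HR, STZ, Ha]. The operators in Section 4 are those of [HL, JS]. The passage from characters to plethystic exponentials is modeled on [HLR] and, for non-generic eigenvalues, [Sc]. Related formulas for certain wild character varieties are proved in [HMW] and conjectured in [DDP]. The main new step is Proposition 5: a strand of rank $d$ weighted by a cuspidal character behaves like a strand of rank one over $\mathbb F_{q^d}$.

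We use three standard facts.

* **(F1)** [Gr; Ma, Ch. IV] Cuspidal representations of $G_d$ correspond to Frobenius orbits of size $d$ of characters $\theta$ of $\mathbb F_{q^d}^\times$. One has $\omega_\sigma=\theta|_{\mathbb F_q^\times}$ and $\dim\sigma=\prod_{i=1}^{d-1}(q^i-1)$.
* **(F2)** [Ze] Parabolic induction $\circ$ is a commutative associative product on class functions. Each irreducible representation occurs in $\sigma_1\circ\dots\circ\sigma_k$ for exactly one multiset of cuspidals. If $\sigma$ occurs $k_\sigma$ times in the multiset, this induced representation has an endomorphism algebra of dimension $\prod k_\sigma!$.
* **(F3)** [Pr] Every self-dual irreducible representation of $G_d$ has a nondegenerate invariant symmetric form.

Schur orthogonality and (F1) give
$$\sum_{\xi\in G_d}\sigma(\xi^{-1})\otimes\sigma(-\xi)=\frac{\omega_\sigma(-1)|G_d|}{\dim\sigma}\,\mathrm{flip},\qquad \frac{\omega_\sigma(-1)|G_d|}{\dim\sigma}=q^{d^2/2}z_\sigma. \tag{2}$$

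## 2. Representations as galleries of flags

A *complex* is a finite-dimensional acyclic $\mathbb Z/m$-graded complex $(C,D)$ over $\mathbb F_q$, with $D$ of degree $+1$. A *flag for a slice* is a chain of graded subspaces $0=F_0\subset\dots\subset F_{2M}=C$ such that $DF_p\subset F_{p-1}$, and $\mathrm{gr}_pF$ has dimension $n_p$ and lies in degree $\mu_p$. It is a *cusp flag* if every map $D:\mathrm{gr}_{2i}F\to\mathrm{gr}_{2i-1}F$ is bijective.

Two flags $F,F'$ are *$k$-transverse* if they agree except at step $k$ and
$$F_{k+1}/F_{k-1}=F_k/F_{k-1}\oplus F'_k/F_{k-1}.$$
There are then canonical *transport* isomorphisms $\mathrm{gr}_kF\cong\mathrm{gr}_{k+1}F'$ and $\mathrm{gr}_{k+1}F\cong\mathrm{gr}_kF'$. Given $F$, such an $F'$ exists exactly when $D$ vanishes on $F_{k+1}/F_{k-1}$. In that case every graded complement of $F_k/F_{k-1}$ defines one.

A *gallery* in $C$ is a sequence of flags $F^0,\dots,F^N$, one for each slice, such that $F^0$ and $F^N$ are cusp flags, and $F^{j-1},F^j$ are $k$-transverse when the $j$-th crossing is at positions $k,k+1$.

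Glue the graded pieces of a gallery by transport at crossings, by $D$ at left cusps, and by $-D$ at right cusps. This gives a local system on $L$. Let $g_i$ be its monodromy around $L_i$, taken against the orientation. It is defined up to conjugacy.

Let $\rho$ be a pairing of the positions in which paired positions $p<p'$ have $n_p=n_{p'}$ and $\mu_p=\mu_{p'}+1$. Its *standard model* $C_\rho$ is $\bigoplus V_p$, where $V_p=\mathbb F_q^{n_p}$, with flag $F_p=V_1\oplus\dots\oplus V_p$ and with $D=\mathrm{id}:V_{p'}\to V_p$ on each pair. Let $C_\Gamma$ be the standard model of the pairing given by the left cusps.

**Lemma 1** (Barannikov normal form). *Every flagged complex is a direct sum of pieces $V_{p,l}\oplus V_{l,p}$ with $p<l$, where $D:V_{l,p}\to V_{p,l}$ is bijective and $F_k=\bigoplus_{p\le k}\bigoplus_{l\neq p}V_{p,l}$.*

*Proof.* The space $\ker D=\operatorname{im}D$ has two filtrations, $\ker D\cap F_p$ and $DF_l$. Choose a homogeneous basis adapted to both. A basis vector $y$ of levels $(p,l)$ has $p<l$. Choose a homogeneous $x\in F_l$ with $Dx=y$, and put $y$ in $V_{p,l}$ and $x$ in $V_{l,p}$. The exact sequences $0\to\ker D\cap F_k\to F_k\to DF_k\to0$ give the claim. ∎

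In particular, all complexes with a cusp flag for slice $0$ are isomorphic to $C_\Gamma$. Let $B=\sum n_pn_{p'}$, summed over $p<p'$ in slice $0$ with $p'$ even and $\mu_p=\mu_{p'}$. Put
$$\vartheta=Q-X-A_N+A_0+2B.$$

**Lemma 2.** *Let $\mathrm{Gal}$ be the set of galleries in the complex $C_\Gamma$, and let $\mathrm{Gal}_0$ consist of those with $F^0$ standard. Then*
$$Z_\Gamma(f)=\frac{q^{\epsilon Q-e/2}}{\prod_{\text{right cusps}}|G_n|}\sum_{\mathrm{Gal}_0}\prod_if_i(g_i)=\frac{q^{\vartheta/2}}{|\operatorname{Aut}(C_\Gamma,D)|}\sum_{\mathrm{Gal}}\prod_if_i(g_i). \tag{3}$$

*Proof.* Moving a base point past a crossing multiplies the generator of that crossing by $t^{\pm1}$. Adjacent base points enter $\partial$ only through their product [LR, §2.1]. We may therefore put a base point on the loop at every right cusp, replace $t_i$ by the product of the base points along $L_i$, and divide by $|G_n|$ once for each base point.

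We now use the enumeration of disks in [HR, §5], keeping the order of the letters. For $p<p'$, let $D^j_{pp'}$ be the sum over the half-disks to the left of slice $j$ whose right edge joins positions $p$ and $p'$. A corner at a crossing $a$ contributes $\xi_a$ on the upper boundary and $-\xi_a$ on the lower boundary. Here $\xi_a=\pm\varphi(a)$, with a sign depending only on $a$. Words are read counterclockwise from the upper right.

Then $D^0$ is the differential of $C_\Gamma$. If the $j$-th crossing $a$ is at positions $k,k+1$, then $\varphi(\partial a)=\pm D^{j-1}_{k,k+1}$. A new upper corner multiplies a word on the left, and a new lower corner multiplies it on the right. So, when $\varphi(\partial a)=0$, the recursion of [HR] becomes
$$D^j=\gamma_jD^{j-1}\gamma_j^{-1},\qquad\gamma_j=P_k(1+\xi_aE_{k,k+1}),$$
where $P_k$ interchanges blocks $k$ and $k+1$.

The $i$-th right cusp imposes $\varphi(t)^{\pm1}=-D^N_{2i-1,2i}$, with exponent $+1$ when the cusp is oriented from its upper branch to its lower branch. The cusp generators occur in no differential. They are arbitrary if $m=1$ and zero otherwise.

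Let $F^j$ be the preimage of the standard flag under $\gamma_j\cdots\gamma_1$. The equation $\varphi(\partial a)=0$ says that a flag $k$-transverse to $F^{j-1}$ exists, and $\xi_a$ parametrizes all such flags. The cusp equations say that $F^N$ is a cusp flag, and they determine the base point values. Thus representations map $q^{\epsilon Q}$-to-one onto $\mathrm{Gal}_0$.

In these coordinates all gluing maps are identities except at right cusps, where the map against the orientation is $\varphi(t)$. Hence $g_i$ is conjugate to $\varphi(t_i)$. This proves the first equality.

A flag-preserving chain endomorphism of $C_\Gamma$ is freely determined by degree-zero maps $V_{2i}\to F_{2i}$. It is invertible exactly when its diagonal blocks are. So the stabilizer of the standard flag has order $q^B\prod_{\text{left cusps}}|G_n|$. The group $\operatorname{Aut}(C_\Gamma,D)$ is transitive on cusp flags, and each component has as many left cusps as right cusps. The second equality follows. ∎

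**Lemma 3.** *Consider a positive braid word in which any two strands cross at most once. Every chain $F^0,\dots,F^\ell$ of transverse flags along it is split: there is a graded decomposition $\bigoplus V_a$, indexed by the strands, such that $F^j_p$ is the sum of the $V_a$ over the top $p$ strands of slice $j$. The transports are the identities of the $V_a$.*

*The chain is determined by its two ends. If both ends satisfy $DF_p\subset F_{p-1}$, so does every flag in the chain.*

*Proof.* Suppose $F^0,\dots,F^j$ is split, and the next crossing has strand $a$ above strand $b$ on its left. Then $F^{j+1}$ is given by the graph of a map $V_b\to V_a$. Replace $V_b$ by this graph. The earlier flags remain split, since $a$ was above $b$ throughout. This proves the splitting.

A strand that is above $a$ at both ends is above $a$ everywhere. So if $p_0(a)$ and $p_\ell(a)$ are the end positions of $a$, then
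$$F^j_p=\sum_aF^0_{p_0(a)}\cap F^\ell_{p_\ell(a)},$$
where $a$ runs over the top $p$ strands of slice $j$. This proves uniqueness. Under the last hypothesis it also shows that each $F^j_p$ is a subcomplex. The transports are then chain isomorphisms, so $D$ vanishes on all graded pieces. ∎

## 3. Cuspidal colors

Let $I$ consist of one position or of two adjacent positions. Order the remaining positions by
$$\max I+1\prec\dots\prec2M\prec1\prec\dots\prec\min I-1 .$$

**Lemma 4.** *In a normal form, let $p,p'\in I$ and $l,l'\notin I$, with $l'\prec l$. Every degree-zero map $\xi:V_{p,l}\to V_{p',l'}$ extends to a chain endomorphism $\hat\xi$ that vanishes on all other summands, except possibly $V_{l,p}$, which it maps into $F_{l-1}$.*

*Proof.* If $l$ and $l'$ are on the same side of $I$, then $l'<l$. Transfer $\xi$ through $D$ to a map $V_{l,p}\to V_{l',p'}$.

Otherwise $l<\min I$ and $l'>\max I$. Then $D$ maps $V_{p,l}$ onto $V_{l,p}$ and kills $V_{p',l'}$, so extension by zero is a chain map. ∎

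Take $I=\{k,k+1\}$ and a pairing $\rho$ with $\rho(k)\ne k+1$. The normality condition for rulings [HR, §2.1] is precisely $\rho(k+1)\prec\rho(k)$.

Give each $L_i$ a cuspidal representation $\sigma_i$ of $G_{n_i}$. The *color* of a strand of $L_i$ is $\sigma_i$ if it points right, and $\sigma_i^\vee$ if it points left.

We also allow *constraints*: some intervals $[p,p']$ of positions in some slices may be marked. A gallery is *allowed* if $D$ vanishes on each marked subquotient $F^j_{p'}/F^j_{p-1}$. A ruling is *allowed* if it pairs no two positions of a marked interval. Let $Z^{\rm al}_\Gamma$ be given by (3) with the sums restricted to allowed galleries. The two expressions in (3) still agree.

**Proposition 5.** *We have*
$$Z^{\rm al}_\Gamma(\operatorname{tr}\sigma_1,\dots,\operatorname{tr}\sigma_c)=\sum\ \prod_{\text{switches}}z_\sigma\prod_{\text{right cusps}}z_\sigma^{-1}.$$
*The sum is over the allowed $m$-graded normal rulings whose switches join strands of equal color. In each factor, $\sigma$ is the color of a strand at that switch or cusp.*

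*Proof.* **Step 1: tensors.** Regard a representation of $G_d$ as a functor on $d$-dimensional vector spaces and their isomorphisms. Choose invariant perfect pairings $\sigma\times\sigma^\vee\to\mathbb C$ such that the pairing for $\sigma^\vee$ is the transpose of the pairing for $\sigma$. For self-dual $\sigma$ this is possible by (F3). Let $\kappa_\sigma\in\sigma\otimes\sigma^\vee$ be the dual tensor.

For a flag $F$ in a slice with colors $\tau_p$, put $W(F)=\bigotimes_p\tau_p(\mathrm{gr}_pF)$. If $F$ is a cusp flag in slice $0$ or $N$, identify $\mathrm{gr}_{2i}$ with $\mathrm{gr}_{2i-1}$ by $D$. This gives a tensor $\kappa(F)\in W(F)$ and a contraction $\mathrm{ev}:W(F)\to\mathbb C$.

For a gallery, transport $\kappa(F^N)$ to slice $0$ and contract. Following each component around gives
$$\mathrm{ev}\big(\text{transport of }\kappa(F^N)\big)=\prod_i\operatorname{tr}\sigma_i(g_i)\prod_{\text{right cusps}}\omega_\sigma(-1). \tag{4}$$

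For any flagged complex $(C,F)$ for slice $j$, define $\Psi_j(C,F)\in W(F)$ as the sum of the transports of $\kappa(F^N)$ over all allowed partial galleries $F=F^j,\dots,F^N$ ending in a cusp flag. This is natural under isomorphisms of $(C,F)$. In particular, $\Psi_j(C,F)$ is fixed by $\operatorname{Aut}(C,F)$.

**Step 2: cuspidality.** Suppose that, in some normal form of $(C,F)$, a position $p$ has $V_{p,l}\ne0$ for at least two values of $l$. Let $l_0$ be the least of them for the order $\prec$ attached to $I=\{p\}$.

Lemma 4 gives automorphisms $1+\hat\xi$, for $\xi:V_{p,l}\to V_{p,l_0}$ with $l\neq l_0$. They act trivially on all graded pieces except $\mathrm{gr}_p$. On $\mathrm{gr}_p$ they generate the unipotent radical of the stabilizer of $V_{p,l_0}$, which is a proper parabolic subgroup. Since $\tau_p$ is cuspidal, $\Psi_j(C,F)=0$.

Hence $\Psi_j$ is supported on complexes isomorphic to standard models $C_\rho$. The automorphism group of $C_\rho$ contains a diagonal general linear group for each pair. By Schur's lemma, $\Psi_j(C_\rho)=0$ unless paired positions have dual colors. In that case
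$$\Psi_j(C_\rho)=b_j(\rho)\,\kappa_\rho,$$
where $b_j(\rho)\in\mathbb C$ and $\kappa_\rho$ is the product of the tensors $\kappa$ over the pairs. Put $b_j(\rho)=0$ for all other $\rho$.

We have $b_j(\rho)=0$ if $\rho$ violates a constraint in slice $j$. Subject to this, $b_N$ is the indicator function of the right cusp pairing.

**Step 3: a crossing.** Let the $j$-th crossing be at positions $k,k+1$. Let $\rho$ be an allowed pairing for slice $j-1$ in which paired positions have dual colors. If $\rho(k)=k+1$, there is no transverse flag, so $b_{j-1}(\rho)=0$.

Otherwise the transverse flags in $C_\rho$ are the flags $F(\xi)$ given by the graphs of the degree-zero maps $\xi:V_{k+1}\to V_k$. Use transport to identify $\mathrm{gr}_kF(\xi)=V_{k+1}$ and $\mathrm{gr}_{k+1}F(\xi)=V_k$. Let $\rho'$ be $\rho$ conjugated by the transposition $(k\ k{+}1)$. The flag $F(0)$ gives the standard model $C_{\rho'}$ and contributes $b_j(\rho')\kappa_\rho$. There are three cases.

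*(a) The crossing is not graded.* Only $\xi=0$ occurs, so $b_{j-1}(\rho)=b_j(\rho')$.

*(b) The crossing is graded and $\rho$ is not normal.* Here $\rho(k)\prec\rho(k+1)$. By Lemma 4, the automorphism $1+\hat\xi$ carries $F(0)$ to $F(\xi)$ and induces the identity on graded pieces. All $\xi$ therefore contribute equally:
$$b_{j-1}(\rho)=q^{n_kn_{k+1}}\,b_j(\rho').$$

*(c) The crossing is graded and $\rho$ is normal.* First let $\xi$ be invertible, so that $n_k=n_{k+1}=d$. By Lemma 4, the automorphism $1+\widehat{\xi^{-1}}$ carries the standard flag of $C_\rho$ to $F(\xi)$. It induces $\xi^{-1}$ on $\mathrm{gr}_k$, $-\xi$ on $\mathrm{gr}_{k+1}$, and the identity elsewhere.

The two colors are interchanged in slice $j$, so $b_j(\rho)=0$ unless $\tau_k=\tau_{k+1}=\tau$. If they are equal, then by (2) the invertible $\xi$ together contribute
$$b_j(\rho)\sum_\xi\mathrm{flip}\circ\big(\tau(\xi^{-1})\otimes\tau(-\xi)\big)\kappa_\rho=q^{d^2/2}z_\tau\,b_j(\rho)\,\kappa_\rho .$$

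Next let $\xi$ be nonzero and not invertible. Write $V_{k+1}=V'\oplus\ker\xi$ and $V_k=\xi V'\oplus V''$, and split the partner spaces accordingly through $D$. The complex with flag $F(\xi)$ splits as a direct sum.

On the part coming from $V'$ and $\xi V'$, the invertible case shows that $k$ is paired with $\rho(k)$ and $k+1$ with $\rho(k+1)$. The part coming from $\ker\xi$ pairs $k$ with $\rho(k+1)$. The part coming from $V''$ pairs $k+1$ with $\rho(k)$. At least one of the last two parts is nonzero, so the contribution vanishes by Step 2. Thus
$$b_{j-1}(\rho)=b_j(\rho')+\begin{cases}q^{d^2/2}z_\tau\,b_j(\rho)&\text{if }\tau_k=\tau_{k+1}=\tau,\\0&\text{otherwise.}\end{cases}$$

**Step 4: powers of $q$.** Iterating Step 3 expresses the value of $b_0$ at the left cusp pairing as a sum over exactly the rulings in the statement. Case (b) is a graded return. The two terms in case (c) are a graded departure and a switch.

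For such a ruling, let $\mathsf r,\mathsf d,\mathsf s$ be the sums of $nn'$ over its graded returns, graded departures and switches. Then $\mathsf r+\mathsf d+\mathsf s=X$, and the ruling has weight $q^{\mathsf r+\mathsf s/2}\prod_{\text{switches}}z_\sigma$.

We use a weighted form of an argument in [HR, §3]. In each slice, sum $nn'$ over the pairs of ruling disks that are either

* disjoint, with equal $\mu$ on their two facing strands; or
* nested, with equal $\mu$ on their upper strands.

This sum increases by $nn'$ at a graded return, decreases by $nn'$ at a graded departure, and is unchanged at other crossings. Its end values are $A_0$ and $A_N$. Hence $\mathsf r-\mathsf d=A_N-A_0$, and $2\mathsf r+\mathsf s=X+A_N-A_0$.

Finally, $\mathrm{ev}$ contributes $\dim\sigma$ at each left cusp. By (3) and (4), each right cusp contributes $\omega_\sigma(-1)/|G_n|$. By (2), these factors multiply to $q^{-Q/2}\prod_{\text{right cusps}}z_\sigma^{-1}$. The total exponent of $q$ is
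$$\epsilon Q-\tfrac12e+\tfrac12(X+A_N-A_0)-\tfrac12Q=0.\qquad∎$$

## 4. Hecke operators and characters

Let $H_k(v)$ be the Hecke algebra, with the braid relations and $T_j^2=1+zT_j$. For real $v$ with $|v|>1$ it is split semisimple, with irreducible characters $\psi^\lambda$ indexed by the partitions of $k$. The idempotents
$$y_\alpha=\sum_{w\in S_\alpha}v^{\ell(w)}T_w\Big/\sum_{w\in S_\alpha}v^{2\ell(w)}$$
satisfy $\psi^\lambda(y_\alpha)=K_{\lambda\alpha}$, the Kostka number. The values $\psi^\lambda(T_w)$ are Laurent polynomials in $v$, and the substitution $v\mapsto-v^{-1}$ changes $\psi^\lambda$ to $\psi^{\lambda'}$. See [GP].

Let $\sigma_1,\dots,\sigma_k$ be cuspidal, with equal terms adjacent, and let $E$ be a vector space of dimension $\sum_j d_{\sigma_j}$. The induced representation $\sigma_1\circ\dots\circ\sigma_k$ of $GL(E)$ is
$$\mathcal I=\bigoplus_\Phi\bigotimes_j\sigma_j(\mathrm{gr}_j\Phi),$$
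where $\Phi$ runs over the flags in $E$ with $\dim\mathrm{gr}_j\Phi=d_{\sigma_j}$. If $\sigma_j=\sigma_{j+1}$ has degree $d$, let $T_j$ act on $\mathcal I$ as $q^{-d^2/2}$ times the sum of the transports to all $j$-transverse flags.

The next lemma is known [HL, JS]. We include a proof to fix the sign.

**Lemma 6.** *The operators $T_j$ define an isomorphism $\bigotimes_\sigma H_{k_\sigma}(v_\sigma)\cong\operatorname{End}_{GL(E)}\mathcal I$.*

*Proof.* By Lemma 3, the product $T_w$ along a reduced word depends only on $w$, and its nonzero blocks are exactly those between flags in relative position $w$. So the braid relations hold and the $T_w$ are linearly independent. By (F2) they form a basis.

It suffices to check the quadratic relation for $k=2$, where $T^2$ is a combination of $1$ and $T$. Each flag has $q^{d^2}$ transverse flags, so the diagonal blocks of $T^2$ are the identity.

Now let $E=U\oplus U'$ with both summands of dimension $d$. The common complements of $U$ and $U'$ are the graphs of the isomorphisms $\xi:U\to U'$. Transport from the flag $U$ to the flag $U'$ through this graph is $\sigma(-\xi)\otimes\sigma(\xi^{-1})$. By (2), this block of $T^2$ is $z_\sigma$ times the same block of $T$. ∎

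Let $\mathrm{ch}_\sigma$ be the ring homomorphism from $\Lambda$ to class functions under $\circ$ that sends $h_k$ to the character of the image of $y_{(k)}$ in $\sigma^{\circ k}$. Transitivity of induction gives
$$\operatorname{tr}\Big(\bigotimes_\sigma y_{\alpha(\sigma)}\cdot g\ \Big|\ \mathcal I\Big)=\Big(\mathop{\circ}_\sigma\mathrm{ch}_\sigma(h_{\alpha(\sigma)})\Big)(g). \tag{5}$$

By Lemma 6 and the double centralizer theorem, we can label the irreducible constituents of $\mathcal I$ so that
$$\operatorname{tr}(T_w\,g\mid\mathcal I)=\sum_{\boldsymbol\lambda}\chi_{\boldsymbol\lambda}(g)\prod_\sigma\psi^{\boldsymbol\lambda(\sigma)}(T_{w_\sigma}). \tag{6}$$
By (F2), this labels every irreducible character exactly once. Comparing (5) and (6) with $h_\alpha=\sum_\lambda K_{\lambda\alpha}s_\lambda$ gives
$$\chi_{\boldsymbol\lambda}=\mathop{\circ}_\sigma\mathrm{ch}_\sigma(s_{\boldsymbol\lambda(\sigma)}). \tag{7}$$

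## 5. Satellites and the proof of Theorem A

For each $i$, choose a list of cuspidals as in Section 4, of total degree $n_i$, with induced representation $\mathcal I_i$. Let $w_i$ be a permutation preserving that list. Label the copies of $L_i$ in $S(\Gamma,w)$, from top to bottom, by the list. Each component of the satellite then has a cuspidal label $\sigma$, and we give it rank $d_\sigma$. Mark every bundle of parallel strands in every bundled slice, so that the allowed rulings are the reduced ones.

**Proposition 7.** *If $f_i(g)=\operatorname{tr}(T_{w_i}g\mid\mathcal I_i)$, then $Z_\Gamma(f_1,\dots,f_c)$ equals the value of $Z^{\rm al}_{S(\Gamma,w)}$ on the characters of the cuspidal labels.*

*Proof.* The complexes $C_\Gamma$ and $C_{S(\Gamma,w)}$ are isomorphic once their flags are forgotten. Identify them, and use the second expression in (3).

In a bundled slice, an allowed flag for the satellite is the same as a flag $F$ for $\Gamma$ together with an arbitrary flag $\Phi$, of the prescribed dimensions, in each $\mathrm{gr}_pF$. We examine the three kinds of regions of the satellite.

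*A crossing of $\Gamma$.* Here one bundle passes through another. Apply Lemma 3 to the subquotient belonging to the two bundles. A chain through this region exists exactly when the two coarse flags are transverse and their transports preserve the flags $\Phi$. It is then unique, and its transports are induced by the coarse ones.

*A cusp of $\Gamma$.* Let $Y$ be the corresponding subquotient, and let the copies have ranks $d_1,\dots,d_k$. Write $u_j,l_j$ for their upper and lower branches. The strands are ordered $u_1,l_1,\dots,u_k,l_k$ at the cusps, and $u_1,\dots,u_k,l_1,\dots,l_k$ in the bundled slice.

Consider an allowed chain through this region. Let $U\subset Y$ correspond to the upper bundle, and let $Y_j$ be step $2j$ of the cusp flag. The complex $Y$ is acyclic, $D$ vanishes on $U$ and on $Y/U$, and $\dim Y=2\dim U$. So $D:Y/U\to U$ is bijective.

By the splitting in Lemma 3, the flags $\Phi$ on $U$ and on $Y/U$ are $U\cap Y_j$ and the images of the $Y_j$. Since $DY_j\subset U\cap Y_j$, they correspond under $D$. The gluing maps at the small cusps are those induced by the coarse gluing map.

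Conversely, suppose $D:Y/U\to U$ is bijective and we are given $\Phi$ on $Y/U$ and $D\Phi$ on $U$. By Lemma 3, the possible cusp flags are exactly those with steps
$$D\Phi_j\oplus\iota(\Phi_{j-1})\subset D\Phi_j\oplus\iota(\Phi_j),$$
where $\iota:Y/U\to Y$ is a graded section. Each determines a unique chain.

If $m\ne1$, the section is unique. If $m=1$, two sections give the same flag exactly when their difference maps each $\Phi_j$ into $D\Phi_j$. So there are $q^{\epsilon\sum_{i<j}d_id_j}$ chains.

*The inserted braid.* Here the coarse flag is constant. We get an arbitrary chain $\Phi^0,\dots,\Phi^\ell$ of transverse flags along $w_i$ in one fiber of the local system. Going around the rest of $L_i$ imposes $\Phi^\ell=g_i\Phi^0$.

Let $\pi$ be the sum of $\sum_{i<j}d_id_j$ over the right cusps of $\Gamma$; the left cusps give the same sum. We have shown that allowed satellite galleries map $q^{2\epsilon\pi}$-to-one onto galleries for $\Gamma$ equipped with chains satisfying $\Phi^\ell=g_i\Phi^0$.

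These chains index the diagonal blocks of $T_{w_i}g_i$. Each block permutes the tensor factors according to $w_i$. Its trace is therefore the product, over the cycles of $w_i$, of the cuspidal characters at the monodromies of the corresponding satellite components. Let $X_w$ be the sum of $d^2$ over the crossings of the inserted braids. Including the normalization of the $T_j$, we obtain
$$\sum_{\substack{\text{allowed satellite}\\ \text{galleries}}}\ \prod\operatorname{tr}\sigma(g)=q^{2\epsilon\pi+X_w/2}\sum_{\mathrm{Gal}}\prod_if_i(g_i).$$

It remains to compare the exponents in (3). With primes denoting the satellite, the definitions give
$$Q'=Q-2\pi,\quad X'=X+X_w+2\epsilon\pi,\quad A_j'=A_j+\epsilon\pi,\quad B'=B+(1-\epsilon)\pi,$$
where $A_j'$ refers to the corresponding end slice. Hence $\vartheta'=\vartheta-X_w-4\epsilon\pi$, and the powers of $q$ cancel. ∎

**Proof of Theorem A.** By Propositions 5 and 7, the value of $Z_\Gamma$ on the functions $\operatorname{tr}(T_{w_i}g)$ is a sum over the reduced rulings of $S(\Gamma,w)$ whose switches join equal colors.

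If $m$ is even, the two strands at a graded crossing have the same direction. So their colors agree exactly when their labels do.

If $m$ is odd, equal colors force the labels to lie in one set $\{\sigma,\sigma^\vee\}$. For $\sigma=\sigma^\vee$ there is no further condition. For $\sigma\ne\sigma^\vee$, reverse the components labeled $\sigma^\vee$. The colors then agree exactly when the directions do.

Normality at a switch involves only the two disks that meet there. So the rulings of the sublinks belonging to different labels (or to different sets $\{\sigma,\sigma^\vee\}$, for odd $m$) can be chosen independently. For even $m$ the sum is therefore
$$\prod_\sigma\widetilde R_{S(\Gamma,w_\sigma)}(z_\sigma). \tag{8}$$
For odd $m$ it is the analogous product, with one oriented factor for each pair $\sigma\neq\sigma^\vee$.

Now form the combinations $\bigotimes_\sigma y_{\alpha_i(\sigma)}$ of the $T_{w_i}$. By (5) and (1), this proves the formula with complete symmetric functions in place of Schur functions. Multilinearity and (7) finish the proof. ∎

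**Proof of Corollary B.** Let $\Gamma,\Gamma'$ be plat fronts of Legendrian isotopic links. Their DGAs are stable tame isomorphic, compatibly with the $t_i$ and with the link grading [LR, §2.1; Mi]. A stabilization multiplies all counts by $1$ or by some $q^{n_in_j}$. So, for fixed rank, $Z_\Gamma=q^{k/2}Z_{\Gamma'}$ with $k$ independent of $q$.

If there are no representations over any finite field, both sides vanish. Otherwise, over some finite field there is a representation with all $\varphi(t_i)$ triangularizable. Apply (8) to the permutation characters on complete flags. This gives
$$\widetilde R_{S(\Gamma,1)}(z)=v^k\,\widetilde R_{S(\Gamma',1)}(z)\neq0$$
in $\mathbb Q(v)$. The substitution $v\mapsto-v^{-1}$ fixes $z$, so $k=0$.

For $m=2$, Rutherford's theorem [Ru] says that the framed HOMFLY-PT polynomial of a Legendrian link has no positive powers of $a$, and that its coefficient of $a^0$ is $R^2$. Applied to HOMFLY-PT polynomials, the combinations (1), expanded in Schur functions, give the colored HOMFLY-PT polynomials [Lu]. So $R_\lambda$ is the coefficient of $a^0$ in the $\lambda$-colored polynomial. Now apply Theorem A. ∎

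## 6. Proof of Theorem C

In this section $m$ is even, and $|\lambda|=\sum_i|\lambda_i|$.

**Lemma 8.** *We have $R_\lambda(-v)=(-1)^{|\lambda|}R_\lambda(v)$ and $R_\lambda(-v^{-1})=R_{\lambda'}(v)$. Consequently $\Omega$ and every $\widehat R_\nu$ are invariant under $v\mapsto-v$ and $v\mapsto v^{-1}$.*

*Proof.* Resolving a switch is an oriented resolution, so it changes the number of components by one. Resolving all switches leaves one component for each right cusp. Hence each exponent of $z$ in $\widetilde R_{S(\Gamma,w)}$ has the parity of the number of components of the satellite, which is that of $\sum_i k_i-\ell(w)$. The first identity now follows from (1).

Equations (6) and (8) and Theorem A, with all cuspidals trivial, give
$$\widetilde R_{S(\Gamma,w)}(z)=\sum_\lambda R_\lambda(v)\prod_i\psi^{\lambda_i}(T_{w_i}).$$
This holds at every $v=\sqrt q$, hence identically. Substitute $v\mapsto-v^{-1}$ and use linear independence of the $\psi^\lambda$. This gives the second identity.

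Finally, the formula for $p_k(x_i/z)$ shows that $v\mapsto-v$ multiplies $s_{\lambda_i'}(x_i/z)$ by $(-1)^{|\lambda_i|}$, and that $v\mapsto v^{-1}$ changes it to $(-1)^{|\lambda_i|}s_{\lambda_i}(x_i/z)$. So $\Omega$ has both symmetries. The substitutions $v\mapsto v^k$ preserve the field $\mathbb Q(v^2+v^{-2})$, so the $\widehat R_\nu$ have them too. ∎

**Part 1.** For class functions on $G_n$, the map $f\mapsto q^{n^2/2}f(1)/|G_n|$ is multiplicative for $\circ$. Put $u=u_\sigma=q^{d_\sigma/2}$. By (2), the map sends $\operatorname{tr}\sigma$ to $(u-u^{-1})^{-1}$. Since $\operatorname{tr}(T_w\mid\mathcal I)=0$ for $w\ne1$, it sends $\mathrm{ch}_\sigma(h_k)$ to
$$\frac{(u-u^{-1})^{-k}}{\sum_{w\in S_k}u^{2\ell(w)}}=\frac{u^k}{\prod_{i=1}^k(u^{2i}-1)}=s_{(1^k)}(u^{-1},u^{-3},\dots).$$
It therefore sends $\mathrm{ch}_\sigma(s_\lambda)$ to $s_{\lambda'}(u^{-1},u^{-3},\dots)$.

Let $\delta_{b,n}$ be the indicator function of the scalar matrix $b\in G_n$. Its Fourier expansion is $\delta_{b,n}=\sum_\chi\chi(1)\omega_\chi(b)^{-1}\chi/|G_n|$. With (7), this gives
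$$\sum_nq^{n^2/2}\delta_{b,n}\,y^n=\mathop{\circ}_\sigma\sum_\lambda s_{\lambda'}\big(\omega_\sigma(b)^{-1}y^{d_\sigma}\{u_\sigma^{-1},u_\sigma^{-3},\dots\}\big)\,\mathrm{ch}_\sigma(s_\lambda). \tag{9}$$

For distinct $b_1,\dots,b_r$, the function $\delta_{b_1,k_1}\circ\dots\circ\delta_{b_r,k_r}$ counts the invariant flags with these scalar actions on their graded pieces. It is therefore the indicator function of the diagonalizable class with these eigenvalues and multiplicities.

For each $i$, multiply the series (9) with $(b,y)=(-\zeta_{ij},x_{ij})$ over $j$. By the dual Cauchy identity, this replaces the alphabets by their union. Apply Theorem A. The signs $\omega_\sigma(-1)$ cancel by Lemma 8. So the left side of part 1 equals
$$\prod_\sigma\Omega\big(q^{d_\sigma/2};\ \omega_\sigma(\zeta_{ij})^{-1}x_{ij}^{d_\sigma}\big).$$
Write $\mathcal H_\nu=z^{-2}\widehat R_\nu$. The logarithm of this product is
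$$\sum_{\nu\neq0}\sum_{l\ge1}\frac1l\,\mathcal H_\nu(q^{l/2})\,x^{l\nu}\sum_{\sigma:\ d_\sigma\mid l}d_\sigma\,\omega_\sigma(\zeta^\nu)^{-l/d_\sigma}.$$

A character of $\mathbb F_{q^l}^\times$ whose Frobenius orbit has size $d$ factors through the norm to $\mathbb F_{q^d}^\times$. So by (F1), the inner sum is the sum of all characters of $\mathbb F_{q^l}^\times$ at $\zeta^{-\nu}$. It equals $q^l-1$ if $\zeta^\nu=1$, and $0$ otherwise. Since $(v^2-1)z^{-2}=v/z$, part 1 follows.

**Part 2.** By part 1, over every finite extension of $\mathbb F_q$ the set $\operatorname{Rep}(\zeta,\gamma)$ is empty unless $\zeta^\gamma=1$. A nonzero proper subrepresentation of an element of $\operatorname{Rep}(\zeta,\nu)$ would lie in $\operatorname{Rep}(\zeta,\gamma)$ for some $0<\gamma<\nu$. Genericity excludes this, which proves absolute irreducibility.

The stabilizers in $\prod G_{n_i}$ therefore consist of the $q-1$ scalars, and the number of isomorphism classes is $(q-1)|\operatorname{Rep}(\zeta,\nu)|/\prod|G_{n_i}|$. By genericity, the coefficient of $x^\nu$ on the right side of part 1 is $(v/z)\widehat R_\nu$. Since $(q-1)v/z=q$ at $v=\sqrt q$, the formula follows.

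**Part 3.** Write $\nu=k\nu_0$ with $\nu_0$ primitive, and take $q\equiv1\pmod k$. Fix a primitive $k$-th root of unity. There are $(q-1)^{cr-1}$ tuples $\zeta$ for which $\zeta^{\nu_0}$ equals this root. If an integer vector $\gamma$ is not a multiple of $\nu_0$, only $O(q^{cr-2})$ of these tuples satisfy $\zeta^\gamma=1$. Distinctness and genericity exclude finitely many such equations. So generic $\zeta$ exist for all large $q\equiv1\pmod k$, and in particular for infinitely many square $q$.

By part 2, the rational function $v^{2+e-\nu\cdot\nu}\widehat R_\nu$ takes integer values at infinitely many integers $v$. It is therefore a polynomial, so $\widehat R_\nu$ is a Laurent polynomial.

The denominators in (1) are monic, so $\Omega$ has coefficients in $\mathbb Z((v^{-1}))$. Such a series is uniquely a product of integer powers of the series $(1-v^jx^\gamma)^{-1}=\operatorname{Exp}(v^jx^\gamma)$. Hence $\widehat R_\nu$ has integer coefficients. By Lemma 8, it lies in $\mathbb Z[v^2+v^{-2}]=\mathbb Z[z^2]$. ∎

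**Example.** For the right-handed trefoil with $m=2$, we have $e=n^2$. The representations are the solutions of
$$\xi_1+\xi_3+\xi_1\xi_2\xi_3=t^{\pm1},\qquad\xi_1+\xi_3+\xi_3\xi_2\xi_1=-1.$$
With $q=v^2$, the colored HOMFLY-PT polynomials of the trefoil give
$$R_{(1)}=\frac{z^2+2}{z},\qquad R_{(2)}=\frac{q^6+q^3+q^2+1}{q(q-1)(q^2-1)},\qquad R_{(1,1)}(v)=R_{(2)}(v^{-1}).$$
From these one finds $\widehat R_1=\widehat R_2=z^2+2$. So for odd $q$ there is no augmentation with $t=1$, but there are exactly $q^2+1$ isomorphism classes of two-dimensional representations with $t=\mathrm{Id}$.

## References

* [Ba] S. Barannikov, *The framed Morse complex and its invariants*, Adv. Soviet Math. 21 (1994).
* [DDP] D.-E. Diaconescu, R. Donagi, T. Pantev, *BPS states, torus links and wild character varieties*, arXiv:1704.07412.
* [GH] M. Gorsky, F. Haiden, *Counting in Calabi–Yau categories, with applications to Hall algebras and knot polynomials*, arXiv:2409.10154.
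* [GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.
* [Gr] J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. 80 (1955).
* [Ha] F. Haiden, *Flags and tangles*, arXiv:1910.04182.
* [HL] R. Howlett, G. Lehrer, *Induced cuspidal representations and generalised Hecke rings*, Invent. Math. 58 (1980).
* [HLR] T. Hausel, E. Letellier, F. Rodriguez-Villegas, *Arithmetic harmonic analysis on character and quiver varieties*, Duke Math. J. 160 (2011).
* [HMW] T. Hausel, M. Mereb, M. L. Wong, *Arithmetic and representation theory of wild character varieties*, arXiv:1604.03382.
* [HR] M. B. Henry, D. Rutherford, *Ruling polynomials and augmentations over finite fields*, J. Topol. 8 (2015); arXiv:1308.4662.
* [JS] A. Joyal, R. Street, *The category of representations of the general linear groups over a finite field*, J. Algebra 176 (1995).
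* [Le] C. Leverson, *Augmentations and rulings of Legendrian knots*, arXiv:1403.4982.
* [LMV] J. Labastida, M. Mariño, C. Vafa, *Knots, links and branes at large N*, JHEP 11 (2000).
* [LP] K. Liu, P. Peng, *Proof of the Labastida–Mariño–Ooguri–Vafa conjecture*, J. Differential Geom. 85 (2010).
* [LR] C. Leverson, D. Rutherford, *Satellite ruling polynomials, DGA representations, and the colored HOMFLY-PT polynomial*, Quantum Topol. 11 (2020); arXiv:1802.10531.
* [Lu] S. Lukac, *Idempotents of the Hecke algebra become Schur functions in the skein of the annulus*, Math. Proc. Cambridge Philos. Soc. 138 (2005).
* [Ma] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.
* [Mi] K. Mishachev, *The N-copy of a topologically trivial Legendrian knot*, J. Symplectic Geom. 1 (2003).
* [MR] J. Murray, D. Rutherford, *Legendrian DGA representations and the colored Kauffman polynomial*, SIGMA 16 (2020), 017.
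* [Mu] J. Murray, *The homotopy cardinality of the representation category of a Legendrian knot*, preprint, 2023.
* [NR] L. Ng, D. Rutherford, *Satellites of Legendrian knots and representations of the Chekanov–Eliashberg algebra*, Algebr. Geom. Topol. 13 (2013).
* [NRSS] L. Ng, D. Rutherford, V. Shende, S. Sivek, *The cardinality of the augmentation category of a Legendrian link*, arXiv:1511.06724.
* [Pr] D. Prasad, *On the self-dual representations of finite groups of Lie type*, J. Algebra 210 (1998).
* [Ru] D. Rutherford, *Thurston–Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond*, Int. Math. Res. Not. (2006).
* [Sc] T. Scognamiglio, *Cohomology of non-generic character stacks*, J. Éc. polytech. Math. 11 (2024).
* [STZ] V. Shende, D. Treumann, E. Zaslow, *Legendrian knots and constructible sheaves*, arXiv:1402.0490.
* [Ze] A. Zelevinsky, *Representations of finite classical groups: a Hopf algebra approach*, Lecture Notes in Math. 869, 1981.
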